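\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Que}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}
\title{Geodesic growth does not determine the dimension of a right-angled Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
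\maketitle

\begin{abstract}
We prove that every right-angled Coxeter group is a retract of a right-angled Coxeter group which has the same geodesic growth series as a two-dimensional hyperbolic one. It follows that geodesic growth determines neither the spherical growth, nor the virtual cohomological dimension, nor the Euler characteristic. We also show that geodesic growth and automatic growth do not determine each other, and that geodesic growth does not determine spherical growth in right-angled Artin groups. This answers questions of Antol\'in and Ciobanu.
\end{abstract}

\section{Introduction}

A group with a finite generating set has two basic growth series. The \emph{spherical growth series} counts the elements of each length, and the \emph{geodesic growth series} counts the shortest words representing them. For the right-angled Coxeter group based on a graph $\Gamma$, with its standard generators, the first series is completely understood: it carries the same information as the $f$-polynomial, which records the number of cliques of each size in $\Gamma$. In particular it determines the Euler characteristic of the group and the dimension of its Davis complex.

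Much less is known about the information in the second series. Loeffler, Meier and Worthington \cite{LMW} showed that it is rational and that it can distinguish graphs with the same $f$-polynomial. The first non-isomorphic right-angled groups with equal geodesic growth were found by Antol\'in and Ciobanu \cite{AC} among those based on link-regular graphs. Formulas for these groups were developed further in \cite{AF,MSZZ}, and Ciobanu and Kolpakov \cite{CK} found many more pairs among the groups based on trees. In all of these pairs the two graphs have the same $f$-polynomial. This suggests that geodesic growth might simply be the finer invariant, and leads to the following question.

\begin{Que}\label{que}\cite[Section 4]{AC}
Must two right-angled Coxeter groups with the same geodesic growth series have the same spherical growth series?
\end{Que}

The answer is negative, and the two groups can be very far apart.

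\medskip

\noindent\textbf{Theorem \ref{thm:main}.}
{\it For every finite graph $\Gamma$ and every $g\geq 5$ there are a finite graph $\Gamma_1$ containing $\Gamma$ as an induced subgraph, and a finite bipartite graph $\Gamma_2$ of girth at least $g$, such that the right-angled Coxeter groups based on $\Gamma_1$ and $\Gamma_2$ have the same geodesic growth series.}

\medskip

The second group is hyperbolic, of virtual cohomological dimension at most $2$. The first one retracts onto any prescribed right-angled Coxeter group, so it may contain free abelian groups of any rank. It also follows that the only linear combinations of clique numbers determined by geodesic growth are the combinations of the numbers of vertices and edges (Corollary \ref{cor:cliques}).

The proof does not compare automata. In Section \ref{sec:formulas} we encode geodesic growth by a rational function $R_\Gamma$ that is additive under disjoint unions. In Section \ref{sec:main} we show that the functions of triangle-free graphs span a very large vector space: subject to decay at infinity and one linear condition, it contains every rational function over $\Q$ whose poles are simple and are totally positive algebraic integers (Theorem \ref{thm:span}). Suitable Kneser graphs have functions of this kind, and they contain all finite graphs.

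Antol\'in and Ciobanu also asked whether geodesic growth determines, or is determined by, the automatic growth of Glover and Scott \cite{GS}. In Section \ref{sec:relation} we show that neither implication holds. In Section \ref{sec:artin} we turn to Artin groups.

\medskip

\noindent\textbf{Theorem \ref{thm:artin}.}
{\it There are two right-angled Artin groups with the same geodesic growth series and different spherical growth series.}

\medskip

We do not obtain the full analogue of Theorem \ref{thm:main} for Artin groups. The graphs produced by our proofs are very large, and we make no attempt to estimate their size.

The Appendix contains the arithmetic part of the proof of Theorem \ref{thm:span}. It uses Salez's theorem \cite{Salez} on eigenvalues of trees, and also his idea of proving that an additive monoid of continued fractions is a group.

\section{Definitions and notation}

All graphs are finite and simplicial, unless they are called multigraphs, and need not be connected. We write $s\Gamma$ for the disjoint union of $s$ copies of $\Gamma$, and $d_v$ for the degree of a vertex $v$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and $\cA$ is the set of non-empty cliques. For a clique $\tau$, let $\St(\tau)$ be the set of vertices $v$ such that $\tau\cup v$ is a clique, and put $\Lk(\tau)=\St(\tau)\setminus\tau$. The graph is \emph{link-regular} if $|\Lk(\tau)|$ depends only on $|\tau|$. Its \emph{$f$-polynomial} is $f_\Gamma(t)=\sum_\tau t^{|\tau|}$, the sum being over all cliques.

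The \emph{right-angled Coxeter group} (racg) $G(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations that each vertex is an involution and that adjacent vertices commute. Keeping only the commutation relations gives the \emph{right-angled Artin group} (raag).

\begin{Defs}
We attach three power series in $z$ to $G(\Gamma)$.
\begin{enumerate}
\item The \emph{geodesic growth series} $\cG_\Gamma$ counts, by length, the geodesic words in the generators $V\Gamma$.
\item The \emph{spherical growth series} $\Sigma_\Gamma$ counts the elements by their length with respect to $V\Gamma$.
\item The \emph{automatic growth series} $\Sigma^{\cA}_\Gamma$ counts the elements by their length with respect to the generators $\prod_{v\in\tau}v$, $\tau\in\cA$.
\end{enumerate}
\end{Defs}

The following facts can be found in \cite{Davis}. We have
\begin{equation}\label{eq:spherical}
1/\Sigma_\Gamma(z)=f_\Gamma\bigl(-z/(1+z)\bigr),\qquad \chi(G(\Gamma))=f_\Gamma(-1/2).
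\end{equation}
The Davis complex has dimension $\deg f_\Gamma$, which bounds the virtual cohomological dimension. The group is hyperbolic if $\Gamma$ has no induced $4$-cycle, and induced subgraphs of $\Gamma$ define retracts of it.

Since free groups are residually finite, every finite multigraph has a finite covering, with a constant number of sheets, which is a bipartite graph of girth as large as we wish.

Rational functions have rational coefficients, and the notation $O(y^k)$ refers to $y\to\infty$.

\section{Geodesic growth formulas for racg's}\label{sec:formulas}

Throughout the paper we use the variable $y=1+1/z$. For a graph $\Gamma$, consider the linear system with unknowns $E_\tau$, $\tau\in\cA$, given by $E_\emptyset=1$ and
\begin{equation}\label{eq:system}
\bigl(y-1+|\tau|-|\Lk(\tau)|\bigr)E_\tau=\sum_{v\in\tau}E_{\tau\setminus v}-\sum_{v\in\Lk(\tau)}E_{\tau\cup v}\qquad(\tau\in\cA).
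\end{equation}
Its determinant is a monic polynomial in $y$, so it has a unique solution in $\Q(y)$. We define
$$R_\Gamma(y)=\frac{1}{y+1}\sum_{v\in V\Gamma}E_v .$$
Clearly $R_{\Gamma\sqcup\Gamma'}=R_\Gamma+R_{\Gamma'}$.

\begin{Prop}\label{prop:R}
If $\Gamma$ has $n$ vertices, then
\begin{equation}\label{eq:GR}
1/\cG_\Gamma=1-nz+z(y+1)R_\Gamma\qquad\text{and}\qquad R_\Gamma=ny^{-2}+O(y^{-3}).
\end{equation}
Thus $\cG_\Gamma$ and $R_\Gamma$ determine each other. They determine $n$, $\sum d_v$ and $\sum d_v^2$.
\end{Prop}

\begin{proof}
We use the automaton of \cite[Proposition 3.2]{AC}. It assigns a clique $\sigma(w)$ to each geodesic word $w$, the empty word receiving $\emptyset$. The word $wv$ is geodesic if and only if $v\notin\sigma(w)$, and then $\sigma(wv)=\{v\}\cup(\sigma(w)\cap\Lk(v))$.

Let $N_\tau(z)$ count the geodesics $w$ with $\tau\subseteq\sigma(w)$, so that $N_\emptyset=\cG_\Gamma$. A geodesic $wv$ is counted by $N_\tau$ exactly when $v\in\St(\tau)$ and $\tau\setminus v\subseteq\sigma(w)$. Hence, for $\tau\neq\emptyset$,
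$$N_\tau=z\sum_{v\in\tau}(N_{\tau\setminus v}-N_\tau)+z\sum_{v\in\Lk(\tau)}(N_\tau-N_{\tau\cup v}),$$
which says that $E_\tau=N_\tau/N_\emptyset$. For $\tau=\emptyset$ we must add $1$ to the right-hand side, and this gives the first formula in \eqref{eq:GR}.

Next, $E_\tau=O(y^{-|\tau|})$, so \eqref{eq:system} gives $E_v=y^{-1}+O(y^{-2})$, then $E_\tau=2y^{-2}+O(y^{-3})$ for each edge $\tau$, and then
$$E_v=y^{-1}+d_vy^{-2}+(d_v^2-2d_v)y^{-3}+O(y^{-4}).$$
The remaining statements follow.
\end{proof}

Formulas for link-regular graphs are known \cite{AC,AF,MSZZ}. We need the following version.

\begin{Lem}\label{lem:linkreg}
Let $\Gamma$ be link-regular, with $n$ vertices and largest cliques of size $m$, and let $\ell_j$ be the size of the link of a clique of size $j$. Let $T$ be the tridiagonal $m\times m$ matrix with
$$T_{jj}=\ell_j-j,\qquad T_{j,j-1}=j,\qquad T_{j,j+1}=-\ell_j,$$
and let $\Delta_j(x)$ be the principal minor of $xI-T$ on the indices $j,\dots,m$, with $\Delta_{m+1}=1$. Then
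$$R_\Gamma=\frac{n\,\Delta_2(y-1)}{(y+1)\Delta_1(y-1)},\qquad \Delta_1(0)=m!,\qquad R_\Gamma(1)=\frac n2 .$$
\end{Lem}

\begin{proof}
We look for a solution of \eqref{eq:system} depending only on $|\tau|$. The system becomes $(xI-T)E=(1,0,\dots,0)^{\mathsf T}$ with $x=y-1$, and Cramer's rule gives the first formula. We have $\Delta_m=x+m$, and for $j<m$
$$\Delta_j=(x+j-\ell_j)\Delta_{j+1}+(j+1)\ell_j\Delta_{j+2}.$$
By downward induction $\Delta_j(0)=j\Delta_{j+1}(0)$, which gives the other two.
\end{proof}

Now let $\Gamma$ be triangle-free. The equation of an edge $\{v,w\}$ in \eqref{eq:system} is $(y+1)E_{\{v,w\}}=E_v+E_w$. Substituting this in the equations of the vertices, and putting $u_v=E_v/(y+1)$, we obtain
\begin{equation}\label{eq:trianglefree}
y(y+1-d_v)u_v+\sum_{w\in\Lk(v)}u_w=1,\qquad R_\Gamma=\sum_v u_v .
\end{equation}
Solutions lift to coverings, so passing to an $s$-sheeted covering of a triangle-free graph multiplies $R_\Gamma$ by $s$.

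\begin{Defs}
A \emph{pattern} $P$ consists of a finite set of \emph{classes}, one of which is the \emph{root} $0$, positive rational \emph{sizes} $n_i$ with $n_0=1$, and non-negative integers $p_{ij}$ with $n_ip_{ij}=n_jp_{ji}$. We put $d_i=\sum_jp_{ij}$.

A \emph{realization} of $P$ is a non-empty triangle-free graph whose vertices are partitioned into sets $V_i$, with $|V_i|=n_i|V_0|$, such that each vertex of $V_i$ has $p_{ij}$ neighbours in $V_j$.

The \emph{sum} $P+P'$ is obtained from the disjoint union of $P$ and $P'$ by identifying the roots and adding the two numbers $p_{00}$.
\end{Defs}

Every pattern has a realization: choose $|V_0|$ so that all the $|V_i|$ are even integers, pair off half-edges to get a multigraph, and pass to a covering of large girth.

For a function which is constant on the classes, the equations \eqref{eq:trianglefree}, multiplied by the sizes, take the form $Mu=(n_i)$. Here $M$ is the symmetric matrix with entries $n_i\bigl(y(y+1-d_i)\delta_{ij}+p_{ij}\bigr)$. Let $M'$ be obtained by deleting the row and the column of the root, and let $\mathbf n=(n_i)_{i\neq0}$ and $\mathbf p=(p_{0i})_{i\neq0}$. Define $a_P,b_P,c_P\in\Q(y)$ by the following identity of polynomials in a variable $u$:
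\begin{equation}\label{eq:form}
c_P+2b_Pu-a_Pu^2=(d_0y-p_{00})u^2+(\mathbf n-u\mathbf p)^{\mathsf T}M'^{-1}(\mathbf n-u\mathbf p).
\end{equation}
Then $a_P=O(y)$, while $b_P$ and $c_P$ are $O(y^{-2})$. The three functions are additive under sums of patterns, and we extend them linearly to formal rational combinations of patterns.

Eliminating the classes other than the root from $(n_i)^{\mathsf T}M^{-1}(n_i)$, we find that every realization $\Gamma$ of $P$ satisfies $R_\Gamma=|V_0|R_P$, where
\begin{equation}\label{eq:RP}
R_P=c_P+\frac{(1+b_P)^2}{h_P},\qquad h_P=y(y+1)+a_P .
\end{equation}

\begin{Ex}
Let $O_e$ be the pattern with one class and $p_{00}=e$. Its realizations are the $e$-regular triangle-free graphs. We have $a_{O_e}=-e(y-1)$ and
\begin{equation}\label{eq:regular}
R_{O_e}=\frac1{y^2-(e-1)y+e},
\end{equation}
which is equivalent to \cite[Theorem 5.1]{AC}.

Given a pattern $P$ and integers $p,q\geq1$, form $P^{p,q}$ by multiplying all sizes by $p/q$ and adding a new root. Each vertex of the new root has $p$ neighbours, all in the old root, and each vertex of the old root has $q$ neighbours in the new one. Eliminating the old root last gives
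\begin{equation}\label{eq:plant}
a_{P^{p,q}}=-py-\frac{pq}{y(y+1-q)+a_P},\qquad
b_{P^{p,q}}=-\frac{p(1+b_P)}{y(y+1-q)+a_P}.
\end{equation}
\end{Ex}

\section{Main Theorem}\label{sec:main}

Let $\cV$ be the $\Q$-vector space spanned by the functions $R_\Lambda$ with $\Lambda$ triangle-free. It contains $R_P$ for every pattern $P$. We produce further elements of $\cV$ by varying the numerator in \eqref{eq:RP} while keeping the denominator fixed.

\begin{Lem}\label{lem:polar}
Let $X_1,\dots,X_k$ be formal rational combinations of patterns with $a_{X_i}=0$. There is a pattern $P'$, which is a sum of copies of the patterns occurring in the $X_i$, such that
$$b_{X_i}b_{X_j}/h_P\in\cV$$
for all $i,j$ and every pattern $P$ having $P'$ as a summand.
\end{Lem}

\begin{proof}
We may assume that the $X_i$ have integer coefficients. Put so many copies of each pattern in $P'$ that all the combinations $P'+X_i$ and $P'+X_i+X_j$ have non-negative coefficients, and hence define patterns. By \eqref{eq:RP},
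\begin{equation}\label{eq:polar}
R_{P+X_i+X_j}-R_{P+X_i}-R_{P+X_j}+R_P=2b_{X_i}b_{X_j}/h_P.
\end{equation}
The left-hand side belongs to $\cV$.
\end{proof}

\begin{Lem}\label{lem:sources}
Let $N\geq2$ and $Q=(y-2)(y-3)\cdots(y-N-1)$. There is a pattern $P_N$ such that $y(y-1)Q\,a_{P_N}$ is a polynomial, and
\begin{equation}\label{eq:supply}
\frac{F}{y^2Q^2h_P}\in\cV
\end{equation}
for every pattern $P$ having $P_N$ as a summand and every $F\in\Q[y]$ of degree at most $2N-4$.
\end{Lem}

\begin{proof}
Let $B_{q,e}=(O_e)^{1,q}$. By \eqref{eq:plant}, it has $a=-y-q/m$ and $b=-1/m$, where $m=y(y+1-q)-e(y-1)$. For $d\geq2$, the polynomials $m$ of the patterns $B_{d+1,0}$, $B_{2,d}$ and $B_{2,0}$ are the three denominators in the identity
$$\frac{d}{y(y-d)}=\frac{d-1}{(y-1)(y-d)}+\frac1{y(y-1)}.$$
It follows from this identity that the combination
$$X_d=\frac{2d\,B_{d+1,0}-(d^2-1)B_{2,d}-(d+1)B_{2,0}}{d(d-1)}$$
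has $a_{X_d}=y$ and $b_{X_d}=1/(y(y-d))$. So the differences $X_d-X_2$, for $3\leq d\leq N+1$, have $a=0$, and their functions $b$ span the space of all $F/(yQ)$ with $\deg F\leq N-2$. Now apply Lemma \ref{lem:polar}.
\end{proof}

Call a rational function \emph{flat} if it vanishes at $y=1$ and is $O(y^{-8})$. Notice that all the functions \eqref{eq:supply} are $O(y^{-8})$.

\begin{Lem}\label{lem:integer}
The space $\cV$ contains every flat function whose poles are simple and are non-negative integers.
\end{Lem}

\begin{proof}
For large $N$, such a function can be written as $(y-1)F_1/(yQ)$ with $\deg F_1\leq N-8$. Let $P=P_N$. Then $H=y(y-1)Qh_P$ is a polynomial of degree $N+4$, and we take $F=HF_1$ in \eqref{eq:supply}.
\end{proof}

To deal with an irrational pole $\lambda$ we need patterns with $h_P(\lambda)=0$. They are provided by the next result, which is proved in the Appendix. An algebraic number is \emph{totally positive} if all its conjugates are real and positive.

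\begin{Prop}\label{prop:resonance}
Let $\lambda$ be an irrational, totally positive algebraic integer. There are patterns $T_0,T_1,\dots,T_k$, whose functions $a_{T_j}$ have no pole at $\lambda$, such that
\begin{enumerate}
\item[\rm(i)] $h_{T_0}(\lambda)=0$;
\item[\rm(ii)] every element of $\Q(\lambda)$ is a combination of $a_{T_1}(\lambda),\dots,a_{T_k}(\lambda)$ with non-negative rational coefficients.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{lem:irrational}
Let $\lambda$ be as in Proposition \ref{prop:resonance}. Every element of $\Q(\lambda)$ is the residue at $\lambda$ of a flat function in $\cV$ whose poles are simple and are either conjugates of $\lambda$ or non-negative integers.
\end{Lem}

\begin{proof}
Let $\mu$ be the minimal polynomial of $\lambda$. Choose a polynomial $\Pi$, divisible by $y(y-1)$ and prime to $\mu$, such that all the $\Pi a_{T_j}$ are polynomials. Then put $N=\deg\Pi+5$.

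By Proposition \ref{prop:resonance}(ii), there are integers $s\geq1$ and $s_j\geq0$ such that $s\,a_{P_N}(\lambda)+\sum_{j\geq1} s_ja_{T_j}(\lambda)=0$. The pattern $P=T_0+sP_N+\sum s_jT_j$ therefore has $h_P(\lambda)=0$. However large the multiplicities are, $\Pi Qh_P$ is a polynomial of degree $N+\deg\Pi+2=2N-3$. Write it as $\mu H$.

If $\deg F_1<\deg\mu$, then $F=HF_1$ has degree at most $2N-4$, and \eqref{eq:supply} gives
$$\frac{F_1\Pi}{y^2Q\mu}\in\cV .$$
This function is flat and its poles are as required. As $F_1$ varies, its residue at $\lambda$ takes every value in $\Q(\lambda)$.
\end{proof}

\begin{Thm}\label{thm:span}
The space $\cV$ contains every $R\in\Q(y)$ such that
\begin{enumerate}
\item[\rm(i)] $R=ny^{-2}+O(y^{-3})$ and $R(1)=n/2$, for some $n\in\Q$;
\item[\rm(ii)] every pole of $R$ is simple and is an algebraic integer in $\{-1\}\cup[0,\infty)$.
\end{enumerate}
\end{Thm}

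\begin{proof}
The functions satisfying (i) and (ii) form a vector space. By \eqref{eq:regular}, it contains $R_{O_e}$ for $e=0$ and for $e\geq6$. Subtracting a multiple of $R_{O_0}=1/(y(y+1))$, we may assume that $R$ has no pole at $-1$.

The coefficient of $y^{-2-j}$ in the expansion of $R_{O_e}$ at infinity is a monic polynomial of degree $j$ in $e$. So, subtracting a combination of $R_{O_6},\dots,R_{O_{11}}$, we may also assume that $R=O(y^{-8})$. By (i), $R$ is now flat.

The conjugates of a pole of $R$ are poles of $R$, so every irrational pole is totally positive. We remove these poles, one conjugacy class at a time, by subtracting functions given by Lemma \ref{lem:irrational}. What is left belongs to $\cV$ by Lemma \ref{lem:integer}.
\end{proof}

Let $K(m,k)$ be the Kneser graph whose vertices are the subsets of size $2k$ of a set of size $(2m+1)k$, two subsets being adjacent when they are disjoint. Its largest cliques have size $m$.

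\begin{Lem}\label{lem:kneser}
Fix $m\geq2$. Then $R_{K(m,k)}\in\cV$ for all sufficiently large $k$.
\end{Lem}

\begin{proof}
The graph is link-regular, with $\ell_j=\binom{(2m+1-2j)k}{2k}$. Thus $\ell_m=0$, and as $k\to\infty$ we have $\ell_{m-1}\to\infty$ and $\ell_j/\ell_{j+1}\to\infty$ for $j<m-1$. Condition (i) of Theorem \ref{thm:span} holds by \eqref{eq:GR} and Lemma \ref{lem:linkreg}.

Conjugating the matrix $T$ of that lemma by a diagonal matrix, we can replace the off-diagonal entries in row $j$ by $2j$ and $-\ell_j/2$. The discs with centre $\ell_j-j$ and radius $2j+\ell_j/2$ are pairwise disjoint for large $k$. By Gershgorin's theorem each of them contains exactly one eigenvalue, which must be real.

Hence $m-1$ of the eigenvalues tend to $+\infty$. Since the product of all of them is $\pm m!$, the remaining one tends to $0$. So for large $k$ the roots of $\Delta_1(y-1)$ are distinct positive algebraic integers, and condition (ii) holds.
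\end{proof}

Suppose that $R_K\in\cV$ for some graph $K$. Clearing denominators and separating positive from negative coefficients, we obtain an integer $s\geq1$ and triangle-free graphs $\Lambda_1,\Lambda_2$ with $sR_K+R_{\Lambda_1}=R_{\Lambda_2}$. By Proposition \ref{prop:R},
\begin{equation}\label{eq:pair}
\cG_{sK\sqcup\Lambda_1}=\cG_{\Lambda_2}.
\end{equation}
We may replace $\Lambda_1$ and $\Lambda_2$ by coverings with the same number of sheets, multiplying $s$ by this number. So they can be taken bipartite and of arbitrarily large girth.

\begin{Thm}\label{thm:main}
For every graph $\Gamma$ and every $g\geq5$ there are a graph $\Gamma_1$ containing $\Gamma$ as an induced subgraph, and a bipartite graph $\Gamma_2$ of girth at least $g$, such that $\cG_{\Gamma_1}=\cG_{\Gamma_2}$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:kneser} and \eqref{eq:pair}, it is enough to find $m\geq2$ such that $\Gamma$ is an induced subgraph of $K(m,k)$ for infinitely many $k$. This is standard. Assign to each vertex $v$ the set of all pairs $\{v,w\}$ with $w\neq v$ not adjacent to $v$. Add at least one new element to each of these sets, using different elements for different vertices, so that all the sets reach the same size $2k_0$. The sets are now distinct, and two of them are disjoint exactly when the vertices are adjacent.

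Choose $m\geq2$ such that their union has at most $(2m+1)k_0$ elements. Replacing each element by $j$ copies embeds $\Gamma$ in $K(m,jk_0)$, for every $j\geq1$.
\end{proof}

\begin{Ex}\label{ex:surface}
Let $K$ be the $1$-skeleton of a quotient of the tiling of the hyperbolic plane by equilateral triangles, eight at each vertex. We choose the quotient to be a closed orientable surface of large injectivity radius. Then $K$ has no induced $4$-cycle, and it is link-regular with $(\ell_1,\ell_2,\ell_3)=(8,2,0)$. We get
$$\Delta_1(x)=(x+1)(x-2)(x-3),$$
so Theorem \ref{thm:span} applies to $R_K$. Taking $\Lambda_1$ and $\Lambda_2$ of girth at least $5$ in \eqref{eq:pair}, we obtain two \emph{hyperbolic} racg's with the same geodesic growth. The first has virtual cohomological dimension $3$, since its nerve has non-zero second cohomology \cite{Davis}. The second has virtual cohomological dimension at most $2$.
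\end{Ex}

\begin{Rem}
Some restriction on the poles is needed in Theorem \ref{thm:span}. Suppose that the matrix of \eqref{eq:trianglefree} is singular at a non-real number $y$. Evaluating it on a unit vector of its kernel gives $y^2+(1-d)y+\alpha=0$, with $d,\alpha$ real and $|\alpha|\leq d$. Therefore $|y-1|^2=2-d+\alpha\leq2$. On the other hand, a triangle has $\Delta_1=x^3+3x^2+6x+6$, which is irreducible and has two non-real roots with $|x|^2>3$. So \eqref{eq:pair} cannot hold when $K$ is a triangle.
\end{Rem}

The geodesics of a direct product are the shuffles of geodesics of the factors. Multiplying both groups by the infinite dihedral group therefore gives one-ended examples, at the cost of one dimension. It is natural to ask whether both groups in Theorem \ref{thm:main} can be one-ended, and also whether $\Gamma_2$ can be replaced by a graph defining a virtually free group.

\section{Relation with other types of growth}\label{sec:relation}

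\begin{Cor}\label{cor:cliques}
Let $p\in\Z[t]$. There are graphs $\Gamma_1,\Gamma_2$ with $\cG_{\Gamma_1}=\cG_{\Gamma_2}$ such that $f_{\Gamma_1}-f_{\Gamma_2}$ is a positive multiple of $p$ if and only if $t^3$ divides $p$.
\end{Cor}

\begin{proof}
Taking disjoint unions and exchanging the two graphs, we see that the differences $f_{\Gamma_1}-f_{\Gamma_2}$ with $\cG_{\Gamma_1}=\cG_{\Gamma_2}$ form an additive group. By Proposition \ref{prop:R}, it is contained in $t^3\Z[t]$. By Lemma \ref{lem:kneser} and \eqref{eq:pair}, it contains a polynomial of every degree $m\geq3$.
\end{proof}

The next corollary answers Question \ref{que}.

\begin{Cor}
There are two hyperbolic racg's with the same geodesic growth series whose spherical growth series, spherical growth rates, Euler characteristics and automatic growth series all differ.
\end{Cor}

\begin{proof}
The two $f$-polynomials in Example \ref{ex:surface} differ by $ct^3$, with $c>0$. By \eqref{eq:spherical}, the spherical growth series and the Euler characteristics differ. The radius of convergence $z_0\in(0,1]$ of each spherical growth series is a pole, so $-z_0/(1+z_0)$ is a non-zero root of the corresponding $f$-polynomial. The two polynomials have no such root in common, so the growth rates differ. Finally, the coefficient of $z$ in $\Sigma^\cA_\Gamma$ is $f_\Gamma(1)-1$.
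\end{proof}

\begin{Rem}
There is a reason why such examples are hard to come across. By inclusion--exclusion, the series in the proof of Proposition \ref{prop:R} satisfy $\sum_\tau(-1)^{|\tau|}N_\tau=1$, that is, $1/\cG_\Gamma=\sum_\tau(-1)^{|\tau|}E_\tau$. At $y=1$ the system \eqref{eq:system} has the solution $E_\tau=1$. So, if the system is non-singular there, then
$$\lim_{z\to\infty}1/\cG_\Gamma(z)=f_\Gamma(-1).$$
Among graphs with this property and no clique of size $4$, geodesic growth therefore does determine spherical growth. Our construction avoids this obstruction through the factor $y-1$ in the denominators of $B_{2,d}$ and $B_{2,0}$.
\end{Rem}

It remains to see that automatic growth does not determine geodesic growth.

\begin{Thm}
There are two racg's with the same spherical growth series and the same automatic growth series, but different geodesic growth series.
\end{Thm}

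\begin{proof}
Each element of $G(\Gamma)$ is uniquely a product $\sigma_1\cdots\sigma_k$ of non-empty cliques with $\sigma_{i+1}\cap\St(\sigma_i)=\emptyset$, and $k$ is its length with respect to $\cA$ (see \cite{NR,GS}). Let $zF_\sigma\Sigma^\cA_\Gamma$ be the series counting the products with $\sigma_1=\sigma$. Then
\begin{equation}\label{eq:auto}
F_\sigma=1-z\sum_{\tau\cap\St(\sigma)\neq\emptyset}F_\tau,\qquad 1/\Sigma^\cA_\Gamma=1-z\sum_{\sigma\in\cA}F_\sigma .
\end{equation}

Start with a set $\Omega=\Z/16\Z$ of pairwise non-adjacent vertices. A \emph{piece} of type $J(j,w)$ is a new clique of size $j$, all of whose vertices are joined to the same $w$ vertices of $\Omega$. We attach pieces in families of sixteen translates, so that $\Z/16\Z$ acts on the resulting graph. Then $\varphi=\sum_{\tau\ni o}F_\tau$ does not depend on $o\in\Omega$. Put $u=z\varphi$.

Consider one piece, and let $s=2^j-1$. Let $A=\sum F_\alpha$ and $B=\sum F_{\alpha\cup o}$, where $\alpha$ runs over the non-empty subsets of the piece and $o$ is one of its $w$ neighbours. By \eqref{eq:auto}, $B$ does not depend on $o$, and
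$$A=s(1-zA-wu),\qquad B=s\bigl(1-zA-z(w-1)B-u\bigr).$$
Put $C=w\bigl(B-zA-z(w-1)B\bigr)$, which is $0$ if $w=0$. Adding the equations \eqref{eq:auto} of the vertices of $\Omega$ gives
\begin{equation}\label{eq:ports}
16(1+z)\varphi=16+\sum C,\qquad\text{and also}\qquad \sum_{\sigma\in\cA}F_\sigma=16\varphi+\sum A,
\end{equation}
where $A$ and $C$ are summed over all pieces. Solving for $A$ and $B$, we find that $A=s(1-wu)/(1+sz)$ and
\begin{multline}\label{eq:C}
(w-2)C=\frac{(s+1)w(w-1)(1-2u)}{1+s(w-1)z}\\
+w\left(\frac{(s+1)(wu-1)}{1+sz}+(w-2)(u-1)\right).
\end{multline}
Regard $A$ and $C$ as affine functions of $u$. By \eqref{eq:ports}, the two functions $\sum A$ and $\sum C$ determine $\varphi$, and then $\Sigma^\cA_\Gamma$.

For $w\geq3$ put $v=3w-2$, and consider the formal combination of pieces
$$Y_w=(w-2)J(2,w)-\frac{2w}{3v}\bigl((v-2)J(1,v)+2J(1,0)\bigr).$$
Since $v-1=3(w-1)$, the first term of \eqref{eq:C} cancels in $Y_w$, and what is left of $C$ is a polynomial in $w$ of degree at most $2$. The same is true of $A$, because $(v-2)(1-vu)+2=v(1-(v-2)u)$. It is also true of the numbers of new vertices, edges to $\Omega$, other edges and triangles in $Y_w$, which are
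$$2(w-2)-\tfrac23w,\qquad 2w(w-2)-\tfrac23w(v-2),\qquad w-2,\qquad w(w-2).$$
So all these quantities vanish for $Y_6-3Y_5+3Y_4-Y_3$. However, the sum of the squared degrees of the new vertices in $Y_w$ is
$$2(w-2)(w+1)^2-\tfrac23wv(v-2)=-4w^3+\cdots,$$
and its third difference is not zero.

Multiply $Y_6-3Y_5+3Y_4-Y_3$ by an integer so that its coefficients lie in $16\Z$. Its positive part and its negative part define two graphs with the same $f$-polynomial and the same automatic growth. The vertices of $\Omega$ have the same degree in both graphs, so the sums $\sum d_v^2$ are different. By Proposition \ref{prop:R}, so are the geodesic growth series.
\end{proof}

\section{Geodesic growth of right-angled Artin groups}\label{sec:artin}

The \emph{double} of a graph is obtained by replacing each vertex by two non-adjacent vertices, and each edge by the four edges between the corresponding pairs. The raag based on a graph and the racg based on its double have isomorphic Cayley graphs \cite[Lemma 2]{DS}. Thus we have to work with \emph{even} patterns, in which all the $p_{ij}$ are even. The identity in Lemma \ref{lem:sources} involves both $d$ and $d+1$, so we need a substitute.

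Fix $N=50$. Put $D=8N$, and for $1\leq i\leq N$ let $w_i=2i+6$ and $m_i=y(y+1-w_i)$. Define
$$\eta=y(y+1-D)-\sum_i\frac{16}{m_i},\qquad L=\eta\, y\prod_i(y+1-w_i),$$
and $Z=(y^2-1)(y+1-D)$. Then $L$ is a polynomial of degree $N+3$. It is prime to $yZ$, because $\eta$ has a simple pole at $0$, and $\eta(-1)>0$, $\eta(1)<0$, $\eta(D-1)<0$.

\begin{Lem}\label{lem:even}
There is a finite family of even patterns, whose functions $a,b,c$ have denominators dividing $yL$, with the following property. For every polynomial $F$ of degree at most $N-7$, some rational combination $X$ of these patterns has $a_X=0$ and $b_X=ZF/L$.
\end{Lem}

\begin{proof}
For $s\in\{2,4,8\}^N$ we define an even pattern with a root, a central class of size $8$, and classes $1,\dots,N$ of sizes $s_i^2/2$. A central vertex has $s_i$ neighbours in class $i$ and $D-\sum s_i$ in the root. A vertex of class $i$ has $16/s_i$ central neighbours and $w_i-16/s_i$ neighbours in the root. There are no other edges. Put
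$$\kappa=D+y(y+1-D),\qquad \zeta=1-(y+1)u,$$
$$g_i=u-\frac{1-w_iu}{m_i}=\Bigl(1-\frac1y\Bigr)u-\frac{\zeta}{m_i}.$$
Eliminating the classes $1,\dots,N$ and then the central class, we find that the expression \eqref{eq:form}, divided by $8$, is
\begin{multline}\label{eq:star}
yu^2\Bigl(D-2\sum_i s_i+\sum_i\frac{w_is_i^2}{16}\Bigr)+\sum_i\frac{\bigl(s_i(1-w_iu)+16u\bigr)^2}{16m_i}\\
+\frac{\bigl(1-\kappa u+\eta u+\sum_is_ig_i\bigr)^2}{\eta}.
\end{multline}
This has at most a simple pole at $y=0$, and $\det M'$ is a constant multiple of $y^{N-1}L$. So the denominators divide $yL$.

The expression \eqref{eq:star} is a quadratic polynomial in $s$. Hence each of its coefficients lies in the $\Q$-span $\mathcal S$ of its values on $\{2,4,8\}^N$. The coefficient of $s_i$ is $2(1-y)u^2+2(1-\kappa u)g_i/\eta$, and that of $s_is_j$, for $i\neq j$, is $2g_ig_j/\eta$. So $\mathcal S$ contains $(1-\kappa u)(g_i-g_j)/\eta$, and also $(g_i-g_j)(g_k-g_l)/\eta$ for distinct $i,j,k,l$. These two families span, respectively, the expressions
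$$\frac{(1-\kappa u)\zeta F_1}{L}\quad(\deg F_1\leq N-2),\qquad \frac{\zeta^2F_2}{yL}\quad(\deg F_2\leq N-4).$$
Take $F_1=(y+1)F$ and $F_2=y\kappa F$, and subtract. The result is $(y+1-\kappa)\zeta F/L$. It has no term in $u^2$, and its coefficient of $u$ is $ZF/L$.
\end{proof}

\begin{Thm}\label{thm:artin}
There are two raag's with the same geodesic growth series and different spherical growth series.
\end{Thm}

\begin{proof}
Extend $R$ and the clique numbers linearly to formal rational combinations of doubles. Call a combination \emph{balanced} if its number of cliques of size $j$ is zero for every $j\geq3$. It is enough to find a combination with $R=0$ which is not balanced. Indeed, after clearing denominators, its positive and negative parts are doubles with the same geodesic growth and different $f$-polynomials. Let $\cN$ be the space of the functions $R$ of balanced combinations.

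Let $P$ be an even pattern and $m\geq1$. Halve the numbers $p_{ij}$ and take $m$ copies of a realization. Join the $m$ copies of each root vertex to each other, and pass to the double. Let $[m,P]$ be this graph, divided formally by the number of its root vertices.

The root vertices are grouped into copies of the double $K$ of the complete graph on $m$ vertices, and every triangle lies in one of these copies. So the numbers of cliques of size at least $3$ in $[m,P]$ depend only on $m$. Eliminating from \eqref{eq:system} the cliques of size at least $2$, as in Lemma \ref{lem:linkreg} and \eqref{eq:trianglefree}, gives the equations of $P$ with one change: at the root, $y(y+1)$ is replaced by $t_m=2m/R_K$. Hence
$$R_{[m,P]}=c_P+(1+b_P)^2/h,\qquad h=t_m+a_P .$$
By Lemma \ref{lem:linkreg}, $t_m=y^2+O(y)$, $t_m(1)=2$, and the denominator of $t_m$ has degree at most $m-1$.

The identity \eqref{eq:polar} holds for the graphs $[m,\cdot\,]$, and its left-hand side comes from a balanced combination. So Lemma \ref{lem:even} gives an even pattern $P'$, whose functions $a,b,c$ have denominators dividing $yL$, such that
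\begin{equation}\label{eq:supply2}
\frac{Z^2F}{L^2h}\in\cN\qquad(\deg F\leq 2N-14)
\end{equation}
for every $m$ and every even $P$ having $P'$ as a summand.

Let $\cJ$ be the space of the functions which are $O(y^{-2})$ and have denominator dividing $y^2L$. It has dimension $N+4$. For $m=1$ and $P=P'$, the function $yLh$ is a polynomial of degree $N+6$. Taking $F$ to be a multiple of it in \eqref{eq:supply2}, we see that $\dim(\cJ\cap\cN)\geq N-19$. So $\cJ\cap\cN$ has codimension at most $23$ in $\cJ$.

Now let $3\leq m\leq26$. We choose $P^{(m)}=sP'+O_e$ so that $h=t_m+sa_{P'}-e(y-1)$ does not vanish at any root of $yZ$. Since $t_m(1)=2$, one of $s=1,2$ achieves this at $y=1$, and then all but finitely many even $e$ achieve it at the other roots.

The numerator $H$ of $Lh$, in lowest terms, is then prime to $yZ$, and its degree is at most $N+m+5\leq 2N-14$. Write $1+b_{P^{(m)}}=U/(yL)$, and choose $F$ with $\deg F<\deg H$ such that $H$ divides $U^2-y^2Z^2F$. Then
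$$R_{[m,P^{(m)}]}-\frac{Z^2F}{L^2h}=c_{P^{(m)}}+\frac{U^2-y^2Z^2F}{y^2L\cdot Lh}\in\cJ .$$

Thus the $24$ functions $R_{[m,P^{(m)}]}$ lie in $\cJ+\cN$, and some non-trivial combination of them lies in $\cN$. The corresponding combination of the $[m,P^{(m)}]$ is not balanced, as one sees from the largest $m$ occurring in it. Subtracting a balanced combination with the same function $R$ finishes the proof.
\end{proof}

We do not know whether two raag's with the same geodesic growth can have different cohomological dimensions.

\appendix
\section{Appendix: Patterns with a prescribed zero}

Here we prove Proposition \ref{prop:resonance}. We use the following result.

\begin{Thm}[Salez \cite{Salez}]\label{thm:salez}
Every totally real algebraic integer is an eigenvalue of the adjacency matrix of a finite tree.
\end{Thm}

Let $\lambda$ be an irrational, totally positive algebraic integer, and let $\mathbb K=\Q(\lambda)$. Let $\cM\subseteq\mathbb K$ be the set of the values $a_P(\lambda)$, where $P$ runs over the patterns for which $a_P$ has no pole at $\lambda$. It is an additive monoid. By \eqref{eq:plant}, for all integers $p,q\geq1$,
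\begin{equation}\label{eq:closure}
\alpha\in\cM\quad\Longrightarrow\quad -p\lambda-\frac{pq}{\lambda(\lambda+1-q)+\alpha}\in\cM,
\end{equation}
provided that the denominator is not zero. In particular, $\cM$ contains
\begin{equation}\label{eq:alpha}
\alpha_q=-\lambda-\frac{q}{\lambda(\lambda+1-q)}=-\lambda+\frac1\lambda-\frac{\lambda+1}{\lambda}\cdot\frac1{\lambda+1-q}.
\end{equation}
The differences of $\alpha_1,\dots,\alpha_r$ span a non-zero multiple of the space of all $F(\lambda)$ with $\deg F\leq r-2$. So $\cM$ spans $\mathbb K$ over $\Q$.

\begin{Lem}\label{lem:signs}
For every embedding $\iota\colon\mathbb K\to\R$, the set $\iota(\cM)$ contains both positive and negative numbers.
\end{Lem}

\begin{proof}
Identify $\mathbb K$ with its image, so that $\lambda>0$. Then $\alpha_1=-\lambda-\lambda^{-2}$ is negative. If $\lambda<1$, then $\alpha_q>0$ for large $q$, by \eqref{eq:alpha}.

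Suppose that $\lambda>1$. There is an integer $p\geq2$ with
$$\lambda<2p<\lambda(\lambda+1)/(\lambda-1).$$
Indeed, $p=2$ works if $\lambda<4$, and the interval always has length greater than $2$. The two inequalities say that $w=\lambda(\lambda+1-2p)$ satisfies $|w|<2p$. So the M\"obius map $\psi(x)=w-p^2/x$ is conjugate to a rotation of the circle $\R\cup\{\infty\}$.

By \eqref{eq:closure} with $q=p$, the map $\psi$ sends the non-zero elements of $S=\lambda(\lambda+1-p)+\cM$ into $S$. Some positive powers of $\psi$ are arbitrarily close to the identity, and $\psi(0)=\infty$. So we can choose $j$ with $\psi^j(\infty)$ as close to $0$ as we like. The set $S$ is unbounded, and only finitely many of its elements reach $0$ within $j$ steps. Hence $S$ contains elements $x=\lambda(\lambda+1-p)+\alpha$, with $\alpha\in\cM$, arbitrarily close to $0$.

Apply \eqref{eq:closure} to $\alpha+\alpha_1$, with the parameters $(1,p-1)$. We obtain
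$$-\lambda-\frac{p-1}{x-\lambda^{-2}}\in\cM .$$
As $x\to0$, this number tends to $(p-1)\lambda^2-\lambda>0$.
\end{proof}

\begin{Lem}\label{lem:cone}
There is a finite subset of $\cM$ whose combinations with non-negative rational coefficients fill $\mathbb K$. In particular, $\cM$ is a group.
\end{Lem}

\begin{proof}
Fix an embedding $\iota$, and take $\beta\in\cM$ with $\iota(\beta)>0$. Adding multiples of $\alpha_1$ to a spanning set, we see that $\cM$ contains a basis of $\mathbb K$ on which $\iota$ is negative. The positive integer combinations of this basis are not covered by the finitely many subspaces $\beta\mathbb F$, where $\mathbb F$ is a proper subfield of $\mathbb K$. So there is $\alpha\in\cM$ with $\iota(\alpha)<0$ and $\Q(\alpha/\beta)=\mathbb K$.

The ratio $\iota(\alpha/\beta)$ is negative and irrational, so the numbers $\iota(s\alpha+t\beta)$, with $s,t$ positive integers, are dense in $\R$. Choose $x_k=\lambda^2+s_k\alpha+t_k\beta\neq0$ such that $\iota(x_k)$ tends to $0$ from a prescribed side. Then $s_k\to\infty$ and $t_k/s_k\to-\iota(\alpha/\beta)$. For any other embedding $\iota'$,
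$$\iota'(x_k)/s_k\longrightarrow\iota'(\beta)\bigl(\iota'(\alpha/\beta)-\iota(\alpha/\beta)\bigr)\neq0 .$$
By \eqref{eq:closure}, $-\lambda-1/x_k\in\cM$. The image of this element under $\iota$ tends to $+\infty$ or to $-\infty$, as we choose, and its images under the other embeddings stay bounded.

The embeddings identify $\mathbb K\otimes\R$ with $\R^n$. We have shown that $\cM$ contains vectors whose directions are arbitrarily close to each of the $2n$ coordinate half-axes. So $2n$ of its elements span $\R^n$ as a cone. By Carath\'eodory's theorem, any element of $\mathbb K$ is a non-negative combination of a linearly independent subset of them, and the coefficients are then rational.

Finally, if $\alpha\in\cM$, then $-r\alpha\in\cM$ for some integer $r\geq1$, and so $-\alpha=(r-1)\alpha-r\alpha\in\cM$.
\end{proof}

\begin{Lem}\label{lem:lambda}
The group $\cM$ contains $\lambda$ and $\lambda^2$.
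\end{Lem}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\mathbb K$. Since the group $\cM$ spans $\mathbb K$, it contains $r\mathcal O$ for some integer $r\geq1$. Let $\nu(q)$ be the norm of $\lambda(\lambda+1-q)$. It is a polynomial in $q$ with integer coefficients, and $\nu(0)\neq0$. For $q=r|\nu(0)|$ we have $\nu(q)=k\nu(0)$, with $k\equiv1\pmod r$. Then
$$k\alpha_q=-k\lambda\pm r\,\frac{\nu(q)}{\lambda(\lambda+1-q)}\in-\lambda+r\mathcal O .$$
Hence $\lambda\in\cM$.

Suppose that $\lambda^2\notin\cM$. Then no element $x$ of $\lambda^2+\cM$ is zero, and \eqref{eq:closure} with $p=q=1$ shows that $-1/x\in\cM$ for each of them. Let $A$ be the adjacency matrix of a finite rooted tree, and apply Gaussian elimination to $\lambda^2I+A$, starting from the leaves. The pivot at a vertex $v$ is
$$x_v=\lambda^2-\sum_w 1/x_w,$$
where $w$ runs over the children of $v$. By induction all the pivots lie in $\lambda^2+\cM$, so none of them is zero. Thus $-\lambda^2$ is not an eigenvalue of any tree, contradicting Theorem \ref{thm:salez}.
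\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resonance}]
By Lemma \ref{lem:lambda}, $-\lambda(\lambda+1)\in\cM$, which gives $T_0$. Lemma \ref{lem:cone} gives $T_1,\dots,T_k$.
\end{proof}

\end{document}
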